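\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\title{Almost Optimal Uniform Diameter Bounds\\ in Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the diameters of finite quotients of profinite groups, uniformly over all generating sets. For a standard analytic group over $\F_q[[t]]$ with perfect Lie algebra, and for the Nottingham group in odd characteristic, we show that a congruence quotient $\overline G$ has diameter $(\log|\overline G|)^{1+o(1)}$. The exponent $1$ is best possible. For every FAb compact $p$-adic analytic group we obtain an exponent strictly smaller than $\log_\varphi 2=1.4404\ldots$, where $\varphi$ is the golden ratio, and for $SL_2(\Z_p)$ we obtain $1.131$. Consequences for growth and for random walks are included.
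\end{abstract}

\section{Introduction}

If $S$ generates a finite group $G$, let $\diam(G,S)$ be the least $l$ such that each element of $G$ is a product of at most $l$ elements of $S\cup S^{-1}$. The \emph{worst-case diameter} of $G$ is
\[
\diam(G)=\max\{\diam(G,S):\langle S\rangle=G\}.
\]
Counting words shows that $\diam(G)\gg\log|G|$ for groups with a bounded number of generators. Bradford \cite{Br1} proved upper bounds of the form $(\log|G|)^{C}$ for congruence quotients of several families of profinite groups. This paper is about the true value of the exponent $C$. We determine it in positive characteristic, and reduce it in characteristic zero.

\subsection{Statement of Results}

Let $R$ be the ring of integers of a non-archimedean local field $\K$, with uniformiser $\pi$ and residue characteristic $p$. An \emph{$R$-standard group} of dimension $d$ is the set $G=\pi R^d$, with the multiplication given by a formal group law over $R$. It is filtered by the open normal subgroups $K_n=\pi^nR^d$, and $\log|G/K_n|$ is proportional to $n-1$. When the Lie algebra of $G$ is perfect, it is shown in \cite{Br1} that $G$ is topologically finitely generated and that $\diam(G/K_n)=O(n^{6\log_3(4d+1)})$.

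\begin{thm}\label{thm:charp}
Suppose that $R$ has characteristic $p$. Let $G$ be a $d$-dimensional $R$-standard group with perfect Lie algebra. Then there exist $C_1(G),C_2(d)>0$ such that for all $n$,
\[
\diam(G/K_n)\le C_1\,n\exp\big(C_2\sqrt{\log n}\big).
\]
In particular $\diam(G/K_n)=(\log|G/K_n|)^{1+o(1)}$.
\end{thm}

In characteristic zero an $R$-standard group is a compact $p$-adic analytic group, and we treat that larger class. Such a group has perfect Lie algebra if and only if it is \emph{FAb}, meaning that its open subgroups have finite abelianisation. Let $\varphi$ be the golden ratio and let $\tau$ be the real root of $x^3=x^2+x+1$.

\begin{thm}\label{thm:padic}
Let $p$ be any prime, and let $G$ be a FAb compact $p$-adic analytic group of dimension $d$, with Lie algebra $L$. Put $\alpha=\log_\varphi2=1.4404\ldots$, and let
\[
\beta>\alpha-\frac{\alpha-1}{2d^2+2}.
\]
Then there exists $C(G,\beta)>0$ such that every finite continuous quotient $\overline G$ of $G$ satisfies
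\[
\diam(\overline G)\le C(\log|\overline G|)^\beta.
\]
If all simple quotients of $L\otimes\overline{\Q}_p$ are of type $A_1$, the same holds with $\alpha=\log_\tau2=1.1374\ldots$.
\end{thm}

Thus a single exponent serves in all dimensions. The FAb hypothesis cannot be dropped, since a uniform group which is not FAb maps onto $\Z_p$.

Our third family is not linear. The \emph{Nottingham group} $\mathcal N_q$ is the set $t+t^2\F_q[[t]]$ under composition, where $q$ is a power of $p$. It is filtered by $K_n=t+t^{n+1}\F_q[[t]]$.

\begin{thm}\label{thm:nott}
Let $p\ge3$. There exist $C_1(q)>0$ and an absolute constant $C_2$ such that for all $n$,
\[
\diam(\mathcal N_q/K_n)\le C_1\,n\exp\big(C_2\sqrt{\log n}\big).
\]
\end{thm}

The first congruence subgroup of a Chevalley group over $R$ is $R$-standard and has finite index. With Lemma \ref{lem:schreier} below, Theorems \ref{thm:charp} and \ref{thm:padic} therefore apply to Chevalley groups with perfect Lie algebra. For fixed $r\ge2$, $p$ and $q$ we obtain, for example,
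\begin{align*}
\diam\big(SL_r(\F_q[t]/(t^n))\big)&=n^{1+o(1)}\qquad\text{if }(r,p)\ne(2,2),\\
\diam\big(SL_r(\Z/p^n\Z)\big)&=O(n^{1.4405}),\\
\diam\big(SL_2(\Z/p^n\Z)\big)&=O(n^{1.131}).
\end{align*}

\begin{coroll}\label{cor:walks}
Let $G$ be as in Theorem \ref{thm:charp} or Theorem \ref{thm:nott}, and let $\epsilon>0$.
\begin{itemize}
\item[(i)] If a finite set generates a dense subgroup of $G$, then its word-ball of radius $l$ has at least $\exp(l^{1-\epsilon})$ elements, for all large $l$.
\item[(ii)] Let $n$ be large in terms of $G$ and $\epsilon$, and let $S$ be a symmetric generating set of $G/K_n$ containing $1$. After $|S|n^{3+\epsilon}$ or more steps, the simple random walk on $(G/K_n,S)$ is within $e^{-n}$ of uniform in total variation.
\end{itemize}
\end{coroll}

One would like the bound $O(\log|\overline G|)$ in all three theorems. We do not prove this. In positive characteristic we miss it by the factor $\exp(C_2\sqrt{\log n})$, and in characteristic zero we do not reach the exponent $1$.

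\subsection{Background}

Gamburd and Shahshahani \cite{GS} adapted the Solovay--Kitaev procedure to $SL_2(\Z/p^n\Z)$, and Dinai \cite{Di} extended their work to Chevalley groups. Varj\'u \cite{Va} obtained polylogarithmic bounds by spectral methods. The exponents in \cite{Br1} are $\log_290\approx6.49$ for the classical groups and $12$ for the Nottingham group. Recently Eberhard, Maini, Sabatini and Tracey proved a general bound for soluble groups \cite[Theorem 1.2]{EMST}, which gives $O(n^4)$ when applied to $\mathcal N_q/K_n$. Linear bounds are known for special generators: Bourgain and Gamburd \cite{BG} prove expansion modulo $p^n$ for a fixed set generating a Zariski-dense subgroup of $SL_r(\Z)$, when $p$ is large.

The closest results to ours concern real Lie groups. For a densely generating set of a semisimple group, Kuperberg \cite{Ku} obtained every exponent greater than $\log_\varphi2$. He used short words lying deep in the lower central series, due to Elkasapy and Thom \cite{ET,El}. For $SU(2)$, Yehuda \cite{Ye} lowered the threshold to $\log_\tau2$ by finding better words. Theorem \ref{thm:padic} uses both families of words, but its exponents lie strictly below these thresholds, and it allows $L$ to have a radical.

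We take from \cite{Ku} the idea of separating two tasks: making a few short words which are close to the identity, and steering them by conjugation. In the profinite setting, steering costs almost nothing in the exponent. So the problem is to find short words of roughly prescribed depth in the filtration.

In characteristic $p$ we use $p$th powers, which multiply length and depth by the same factor. Powers were introduced into the procedure by Bradford \cite{Br2}, in order to bound directed diameters.

In characteristic zero we start from the pigeonhole principle, which supplies words whose depth is at least proportional to their length. The difficulty is that they may be far too deep. We limit their depth by combining the strong Tits alternative with an effective Nullstellensatz, as was done in other settings in \cite[Corollary 1.9]{Bre} and \cite{BreG}. Such a word gives the words of \cite{El,Ye} a head start, and this is where the saving in the exponent comes from.

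Section \ref{sec:SK} sets out the general procedure. Theorem \ref{thm:charp} is proved in Section \ref{sec:analytic}, Theorem \ref{thm:padic} in Section \ref{sec:padic}, and Theorem \ref{thm:nott} in Section \ref{sec:nott}. Corollary \ref{cor:walks} is deduced in Section \ref{sec:walks}.

\section{A Solovay--Kitaev Procedure with Frames}\label{sec:SK}

We begin by recalling Schreier's lemma; see \cite[Lemma 3.1]{Br1}.

\begin{lem}\label{lem:schreier}
Let $H=\langle S\rangle$ and $K\vartriangleleft H$. If every coset of $K$ contains an element of length at most $l$, then $K$ is generated by elements of length at most $2l+1$. In particular, if $H$ is finite then $\diam(H)\le3|H:K|(\diam(K)+1)$.
\end{lem}

Let $G=K_1\ge K_2\ge\cdots$ be normal subgroups of finite index in $G$ with $[K_i,K_j]\le K_{i+j}$. Our convention is $[x,y]=x^{-1}y^{-1}xy$. An element of $K_n\setminus K_{n+1}$ has \emph{depth} $n$. Put
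\[
D(n)=\diam(G/K_n),
\]
a non-decreasing function of $n$.

From now until Section \ref{sec:walks}, $S$ is a generating set of the abstract group $G$, possibly infinite, and $|g|$ is word length with respect to $S$. Every generating set of $G/K_n$, with the identity added, is the image of such an $S$. Every coset of $K_n$ contains an element of length at most $D(n)$. \emph{No constant will depend on $S$.}

\begin{defn}
Let $n,m\ge1$. Elements $x_1,\ldots,x_A\in K_n$ form an \emph{$(n,m)$-frame} if every element of $K_{n+3m}$ is congruent modulo $K_{n+4m}$ to
\[
[x_1,u_1]\cdots[x_A,u_A]
\]
for some $u_1,\ldots,u_A\in G$. The frame has \emph{size} $A$ and \emph{length} $\max_i|x_i|$.
\end{defn}

\begin{lem}\label{lem:steer}
Suppose there is an $(n,m)$-frame of size $A$ and length at most $\ell$. Then every coset of $K_{n+4m}$ in $K_{n+3m}$ contains an element of length at most $2A(\ell+D(4m))$.
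\end{lem}

\begin{proof}
Since $K_{4m}$ centralises $K_n/K_{n+4m}$, the class of $[x_i,u_i]$ modulo $K_{n+4m}$ depends only on $u_iK_{4m}$. So we may assume that $|u_i|\le D(4m)$.
\end{proof}

\begin{propn}\label{prop:SK}
Let $1\le m\le N$. Suppose that for every $S$, every interval of length $m/2$ in $[2m,N]$ contains an integer $n$ for which there is an $(n,m)$-frame of size at most $A$ and length at most $\ell$. Then
\[
D(N)\le5A\,\frac Nm\,\big(\ell+D(6m)\big).
\]
\end{propn}

\begin{proof}
Any element of $G$ can be moved into $K_{6m}$ by multiplying by an element of length at most $D(6m)$. Suppose we have reached $K_s$, where $6m\le s<N$. Choose $n\in[s-7m/2,\,s-3m]$ as in the hypothesis. Then $K_s\le K_{n+3m}$. By Lemma \ref{lem:steer} we can move into $K_{n+4m}$ at a cost of at most $2A(\ell+D(4m))$. As $n+4m\ge s+m/2$, we reach $K_N$ in at most $2N/m$ such moves.
\end{proof}

The following criterion will give both Theorem \ref{thm:charp} and Theorem \ref{thm:nott}.

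\begin{propn}\label{prop:power}
Suppose there are constants $A,c\ge1$ with the following property. Let $Q$ be a power of $p$, and let $a,m$ be integers with
\[
p\mid a,\qquad cQ\le\min(a,m),\qquad 2m\le aQ.
\]
Then for every $S$ there is an $(aQ,m)$-frame of size at most $A$ and length at most $cQ\,D(2a)$.

Put $\kappa=\sqrt{40\log(60A)}$. Then there exists $C$ such that for all $N$,
\[
D(N)\le CN\exp\big(\kappa\sqrt{\log N}\big).
\]
\end{propn}

\begin{proof}
We use induction on $N$. Choose $C$ so that the bound holds below a threshold $N_0$, which is large in terms of $A,c,p$. For $N\ge N_0$ put
\[
s=\sqrt{\log N},\qquad m=\lfloor Ne^{-\kappa s/10}\rfloor,
\]
so that $m\ge N^{0.9}$. Let $Q$ be the largest power of $p$ not exceeding $N^{1/3}$.

Every interval of length $m/2$ in $[2m,N]$ contains a multiple $aQ$ of $pQ$, and then $a,m,Q$ satisfy the stated conditions. By Proposition \ref{prop:SK},
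\[
D(N)\le5A\frac Nm\,cQ\,D\big(2\lfloor N/Q\rfloor\big)+5A\frac Nm\,D(6m).
\]
We have $2N/Q\le N^{0.7}$, $\sqrt{0.7}<0.85$ and $N/m\le2e^{\kappa s/10}$. So by induction the first term is at most
\[
20Ac\,CNe^{0.95\kappa s}\le\tfrac12CNe^{\kappa s}.
\]
Also $\log(6m)\le s^2-\kappa s/20$, whence $\sqrt{\log(6m)}\le s-\kappa/40$. So the second term is at most
\[
30A\,CNe^{\kappa s-\kappa^2/40}=\tfrac12CNe^{\kappa s}.\qedhere
\]
\end{proof}

\section{Analytic Pro-$p$ Groups}\label{sec:analytic}

Let $G$ be an $R$-standard group of dimension $d$, for now in any characteristic. We use the following facts from \cite[Chapter 13]{DDMS}. Write $\Lambda=R^d$, so that $K_n=\pi^n\Lambda$. The group law has the form
\[
F(X,Y)=X+Y+F_2(X,Y)+\cdots
\]
with $F_2$ bilinear. The bracket $(X,Y)=F_2(X,Y)-F_2(Y,X)$ makes $\Lambda$ a Lie ring, and the Lie algebra of $G$ is $L=\Lambda\otimes_R\K$. The cosets of $K_n$ in $G$ are its additive cosets. For $x\in K_i$ and $y\in K_j$,
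\begin{equation}\label{eq:std}
xy\equiv x+y\pmod{\pi^{i+j}\Lambda},\qquad
[x,y]\equiv(x,y)\pmod{\pi^{i+j+\min(i,j)}\Lambda}.
\end{equation}
The linear part of $Y\mapsto gYg^{-1}$ defines a homomorphism $\Ad:G\to GL(\Lambda)$, and
\begin{equation}\label{eq:Ad}
\Ad(g)\equiv1+\ad g\pmod{\pi^{2i}}\qquad\text{for }g\in K_i.
\end{equation}

We shall also use Nakayama's lemma in this form: if an $R$-linear map $R^k\to\Lambda$ has image containing $\pi^e\Lambda$, then so does every linear map congruent to it modulo $\pi^{e+1}$.

\begin{lem}\label{lem:frame}
Let $x_1,\ldots,x_A\in K_n$ satisfy $\sum_i(x_i,\Lambda)\supseteq\pi^{n+e}\Lambda$. If $m\ge\max(e,1)$ and $2m\le n$, then $x_1,\ldots,x_A$ is an $(n,m)$-frame.
\end{lem}

\begin{proof}
Any $g\in\pi^{n+3m}\Lambda$ can be written as $\sum_i(x_i,u_i)$ with $u_i\in\pi^{2m}\Lambda$. By \eqref{eq:std}, $\prod_i[x_i,u_i]\equiv g$ modulo $K_{n+4m}$.
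\end{proof}

The next lemma is the only place in this section where perfectness is used.

\begin{lem}\label{lem:engel}
If $L$ is perfect, there exist $X_1,\ldots,X_d\in\Lambda$ and $c_0\in\mathbb N$ such that for all $Q\ge1$,
\[
\sum_{i=1}^d(\ad X_i)^Q\Lambda\supseteq\pi^{c_0Q}\Lambda.
\]
\end{lem}

\begin{proof}
Let $W$ be the span of all $(\ad X)^dY$ with $X,Y\in L$. If $\partial$ is a derivation of $L$, then $\partial((\ad X)^dY)$ is the coefficient of $s$ in the polynomial
\[
\big(\ad(X+s\,\partial X)\big)^d(Y+s\,\partial Y).
\]
This polynomial takes values in $W$ for all $s$ in the infinite field $\K$, so its coefficients lie in $W$. Hence $W$ is an ideal. By Engel's theorem $L/W$ is nilpotent. It is also perfect, so $W=L$.

We may therefore choose $X_1,\ldots,X_d\in\Lambda$ such that the subspaces $V_i=(\ad X_i)^dL$ span $L$. By Fitting's lemma $\ad X_i$ is invertible on $V_i$. Put $\Lambda_i=\Lambda\cap V_i$, and choose $c_1\in\mathbb N$ such that $(\ad X_i)\Lambda_i\supseteq\pi^{c_1}\Lambda_i$ for all $i$ and $\sum_i\Lambda_i\supseteq\pi^{c_1}\Lambda$. Then $\sum_i(\ad X_i)^Q\Lambda$ contains $\pi^{c_1(Q+1)}\Lambda$, and we take $c_0=2c_1$.
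\end{proof}

The following fact is standard; we include the short proof.

\begin{lem}\label{lem:frob}
Suppose $R$ has characteristic $p$ and $Q$ is a power of $p$. If $g\in K_a$ then $g^Q\in K_{aQ}$.
\end{lem}

\begin{proof}
Define an $R$-linear operator $T$ on $R[[Y_1,\ldots,Y_d]]$ by $(Tf)(Y)=f(F(g,Y))$. Since $F(g,Y)\equiv Y$ modulo $\pi^a$, the image of $T-1$ is divisible by $\pi^a$. So the image of $T^Q-1=(T-1)^Q$ is divisible by $\pi^{aQ}$. By associativity $(T^Qf)(Y)=f(F(g^Q,Y))$. Now take $f=Y_i$ and evaluate at $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Let $X_i$ and $c_0$ be as in Lemma \ref{lem:engel}. We check the hypothesis of Proposition \ref{prop:power} with $A=d$ and $c=c_0+1$.

Given $a,m,Q$ and $S$, choose $g_i\equiv\pi^aX_i$ modulo $K_{2a}$ with $|g_i|\le D(2a)$, and put $x_i=g_i^Q$. Then $|x_i|\le Q\,D(2a)$, and $x_i\in K_{aQ}$ by Lemma \ref{lem:frob}. Applying \eqref{eq:Ad} to $x_i$ and to $g_i$, we get
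\[
\ad x_i\equiv\Ad(x_i)-1=(\Ad(g_i)-1)^Q\equiv\pi^{aQ}(\ad X_i)^Q\pmod{\pi^{aQ+a}}.
\]
Since $a>c_0Q$, Nakayama's lemma gives
\[
\sum_i(x_i,\Lambda)\supseteq\pi^{aQ+c_0Q}\Lambda.
\]
As $c_0Q\le m$ and $2m\le aQ$, Lemma \ref{lem:frame} shows that the $x_i$ form an $(aQ,m)$-frame.
\end{proof}

\section{FAb $p$-adic Analytic Groups}\label{sec:padic}

Let $L$ be a $d$-dimensional Lie algebra over $\Q_p$. Call a lattice $\Lambda\subseteq L$ \emph{small} if $(\Lambda,\Lambda)\subseteq p^2\Lambda$. In a basis of a small lattice the Campbell--Hausdorff series has coefficients in $\Z_p$. It therefore makes $G(\Lambda)=p\Lambda$ into a $\Z_p$-standard group with Lie algebra $L$ and $K_n=p^n\Lambda$. In this group
\[
g^k=kg,\qquad hgh^{-1}=\Ad(h)g=e^{\ad h}g.
\]
Every compact $p$-adic analytic group with Lie algebra $L$ has an open normal subgroup of the form $G(\Lambda)$. For these facts see \cite[Chapters 6--9]{DDMS}.

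In Subsections \ref{sub:words}--\ref{sub:simple} we assume that $L$ is \emph{simple} and that $G=G(\Lambda)$. Subsection \ref{sub:perfect} removes this assumption.

\subsection{Increasing the Depth}\label{sub:words}

\begin{lem}\label{lem:conj}
There are constants $e,C$ such that every $g\in G$ of depth $t$ has conjugates $x_1,\ldots,x_d$, of length at most $|g|+C$, with the following properties.
\begin{itemize}
\item[(i)] $\sum_i(x_i,\Lambda)\supseteq p^{t+e}\Lambda$.
\item[(ii)] For every $\eta\in\Lambda\setminus p\Lambda$, some $(x_i,\eta)$ lies outside $p^{t+e+1}\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi\in\Lambda\setminus p\Lambda$. The span of $\Ad(G)\xi$ is a non-zero ideal, so it is $L$. Hence there are $h_1,\ldots,h_d\in G$ and $e_1$ with
\[
\sum_i\Z_p\Ad(h_i)\xi\supseteq p^{e_1}\Lambda.
\]
By Nakayama's lemma this persists when $\xi$ and the $h_i$ are altered modulo $p^{e_1+1}\Lambda$. By compactness we may take $e_1$ independent of $\xi$, and we may then assume $|h_i|\le D(e_1+1)$. Apply this to $\xi=p^{-t}g$ and put $x_i=h_igh_i^{-1}$.

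Since $L$ is perfect and has trivial centre, there is $e_2$ such that $(\Lambda,\Lambda)\supseteq p^{e_2}\Lambda$, and such that $(\Lambda,\eta)\not\subseteq p^{e_2+1}\Lambda$ for all $\eta\in\Lambda\setminus p\Lambda$. Take $e=e_1+e_2$.
\end{proof}

We fix this $e$ until the end of Subsection \ref{sub:simple}.

\begin{lem}\label{lem:multiples}
Let $g$ have depth $t>e$. For each $j\ge1$ there is an element with depth in $[jt,j(t+e)]$ and length $O_j(|g|)$.
\end{lem}

\begin{proof}
If $y$ has depth $t'\ge t$, then by Lemma \ref{lem:conj}(ii) and \eqref{eq:std}, some $[x_i,y]$ has depth in $[t+t',\,t+t'+e]$. Start with $y=g$ and use induction.
\end{proof}

For a word $w$ in the free group on two letters, the series $\log w(e^X,e^Y)$ is a sum of homogeneous Lie polynomials with rational coefficients. The \emph{order} of $w$ on $L$ is the least degree in which this polynomial is not identically zero on $L$. It does not change under extension of scalars. Call $\alpha>1$ \emph{admissible} for $L$ if there are words of arbitrarily large finite order $\nu$ on $L$ and of length $O(\nu^\alpha)$.

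\begin{lem}[Elkasapy, Yehuda]\label{lem:words}
The number $\log_\varphi2$ is admissible for every simple $L$. If $L\otimes\overline\Q_p$ is a sum of copies of $\mathfrak{sl}_2$, then $\log_\tau2$ is admissible.
\end{lem}

\begin{proof}
Following \cite{El}, put $w_0=x$, $w_1=y$ and $w_{j+2}=[w_{j+1},w_j^{-1}]$. With $v_j=w_jw_{j+1}$ we have
\[
w_{j+1}=w_j^{-1}v_j,\qquad v_{j+1}=v_jw_j^{-1},
\]
so $w_j$ and $v_j$ have length at most $2^{j+1}$. The lowest term $\omega_j$ of $\log w_j(e^X,e^Y)$ satisfies $\omega_0=X$, $\omega_1=Y$ and $\omega_{j+2}=(\omega_j,\omega_{j+1})$. Its degree is a Fibonacci number, comparable to $\varphi^j$. If $X,Y,Z$ is the usual basis of $\mathfrak{so}_3$, the values $\omega_j(X,Y)$ run cyclically through $X,Y,Z$. As $L\otimes\overline\Q_p$ contains $\mathfrak{so}_3$, no $\omega_j$ vanishes identically on $L$.

Yehuda \cite[Theorem 5.1 and its proof]{Ye} constructs words of length $O(2^j)$ whose word maps on $SU(2)^2$ are non-constant, and have no non-constant Taylor terms at the identity below a degree $d_j\gg\tau^j$. Their orders on $\mathfrak{su}_2$ are therefore finite and at least $d_j$. In the second case of the lemma, $L$ and $\mathfrak{su}_2$ satisfy the same Lie identities over $\Q$.
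\end{proof}

\begin{lem}\label{lem:amplify}
Let $\alpha$ be admissible and $\gamma>\alpha$. There is a constant $C$ such that if $g$ has depth $t\ge C$, and $T\ge t$, then some element has depth in $[T/C,T]$ and length at most $C(T/t)^\gamma|g|$.
\end{lem}

\begin{proof}
Fix a word $w$ of order $\nu\ge2$ and length $\lambda$ with $3d\lambda\le\nu^\gamma$. On $G$ the word map is a power series over $\Z_p$; let $\omega$ be its lowest term, of degree $\nu$. Fix $X,Y\in\Lambda$ and $b$ with $\omega(X,Y)\in p^b\Lambda\setminus p^{b+1}\Lambda$. Put $m=\max(e,b+1)$, and suppose $t\ge4m$.

By Lemmas \ref{lem:conj} and \ref{lem:frame}, $d$ short conjugates of $g$ form a $(t,m)$-frame. By Lemma \ref{lem:steer} there are elements
\[
g_1\equiv p^{t+3m}X,\qquad g_2\equiv p^{t+3m}Y\pmod{K_{t+4m}}
\]
of length at most $2d(|g|+C_w)$, where $C_w$ does not depend on $g$. Then $g'=w(g_1,g_2)$ satisfies
\[
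g'\equiv p^{\nu(t+3m)}\omega(X,Y)\pmod{p^{\nu(t+3m)+m}\Lambda}.
\]
So $g'$ has depth exactly $\nu(t+3m)+b$, which lies in $[\nu t,2\nu t]$. Moreover
\[
|g'|+C_w\le3d\lambda(|g|+C_w)\le\nu^\gamma(|g|+C_w).
\]
Repeat the step $g\mapsto g'$ for as long as the depth remains at most $T$. If $j$ steps are made then $\nu^j\le T/t$. The final element has depth greater than $T/(2\nu)$ and length at most $(T/t)^\gamma(|g|+C_w)$.
\end{proof}

\subsection{A Short Element of Controlled Depth}

We quote two theorems.

\begin{thm}[Breuillard {\cite[Theorem 1.1]{Bre}}]\label{thm:tits}
For each $d$ there is $N_d$ with the following property. If $\Sigma\subseteq GL_d(\C)$ is finite, symmetric and contains $1$, then either $\langle\Sigma\rangle$ is virtually soluble, or $\Sigma^{N_d}$ contains two elements which freely generate a non-abelian free group.
\end{thm}

\begin{thm}[Krick, Pardo and Sombra {\cite[Theorem 1]{KPS}}]\label{thm:null}
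Let $f_1,\ldots,f_s\in\Z[z_1,\ldots,z_k]$ have degree at most $\delta$, coefficients of modulus at most $\exp(h)$, and no common zero in $\C^k$. Then there are a non-zero integer $a$ and polynomials $P_i\in\Z[z_1,\ldots,z_k]$ such that $a=\sum_iP_if_i$, $\deg P_i\le4k\delta^k$, and
\[
\log|a|\le4k(k+1)\delta^k\big(h+\log s+(k+7)\delta\log(k+1)\big).
\]
\end{thm}

\begin{propn}\label{prop:seed}
Put $B=2d^2+2$. There is a constant $C$ such that for every $S$ and every integer $\ell\ge1$, some element of length at most $C\ell$ has depth in $[\ell/C,\,C\ell^B]$.
\end{propn}

\begin{proof}
The representation $\Ad$ is faithful. It takes values in $SL_d(\Z_p)$, and $\Ad(K_n)\equiv1$ modulo $p^n$.

\emph{Step 1: a polynomial which detects non-solubility.} By theorems of Platonov and Zassenhaus \cite[Chapters 3 and 10]{We}, a virtually soluble subgroup of $GL_d(\C)$ has a soluble normal subgroup whose index and derived length are bounded in terms of $d$. So all such groups satisfy a common law $\theta$, which says that the $J$th powers satisfy the law for solubility of a certain derived length. Here $J$ depends only on $d$. In an open subgroup of $G$ the $J$th powers include some $K_n$, which is not soluble. So no open subgroup satisfies $\theta$.

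The Lie algebra $L$ is generated by two elements. This is proved over $\C$ in \cite{Kur}, and it is a Zariski-open condition on the pair. Rescaling, we find $x_0,y_0\in G$ which generate a dense subgroup of an open subgroup of $G$. Then $\theta$ fails in $\langle x_0,y_0\rangle$. Hence there are a two-variable word $\vartheta$, which is a law in every virtually soluble subgroup of $GL_d(\C)$, and an integer $c$, such that
\[
\Ad\vartheta(x_0,y_0)\not\equiv1\pmod{p^c}.
\]

Let $X,Y$ be $d\times d$ matrices of indeterminates. We evaluate words at $X,Y$ by using adjugates in place of inverses. Choose an entry $f\in\Z[X,Y]$ of $\vartheta(X,Y)-1$ with $f(\Ad x_0,\Ad y_0)\notin p^c\Z_p$. Given $S$, choose $x\in x_0K_c$ and $y\in y_0K_c$ of length at most $D(c)$. Then also $f(\Ad x,\Ad y)\notin p^c\Z_p$.

\emph{Step 2: many words are distinct modulo $K_M$.} Let $\mathcal P$ be the finite set of pairs $(u,v)$ of two-variable words of length at most $N_d$. Suppose $M$ has the following property: for each $(u,v)\in\mathcal P$ there are distinct positive words $r,r'$ of length $\ell$, depending on $(u,v)$, whose values at $(u(x,y),v(x,y))$ agree modulo $K_M$. We claim that $M=O(\ell^B)$.

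Introduce one more variable $z$. Consider the polynomials
\[
\det X-1,\qquad\det Y-1,\qquad1-zf,
\]
together with the entries of $r(u,v)-r'(u,v)$, evaluated at $X,Y$, for all $(u,v)\in\mathcal P$. There are $O(1)$ of them, in $B-1$ variables. They have degree $O(\ell)$ and coefficients of modulus $\exp(O(\ell))$.

They have no common complex zero. Indeed, at such a zero no pair in $\mathcal P$ freely generates a free group. So $\langle X,Y\rangle$ is virtually soluble by Theorem \ref{thm:tits}, and $f=0$, contradicting $zf=1$.

Theorem \ref{thm:null} now gives an identity $a=\sum_iP_if_i$ with $a\ne0$, $\deg P_i=O(\ell^{B-1})$ and $\log|a|=O(\ell^B)$. Evaluate it at
\[
X=\Ad x,\qquad Y=\Ad y,\qquad z=f(\Ad x,\Ad y)^{-1}.
\]
Each $f_i$ then has $p$-adic valuation at least $M$, and each $P_i$ has valuation at least $-c\deg P_i$. Hence
\[
M\le v_p(a)+c\max_i\deg P_i=O(\ell^B),
\]
as claimed.

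\emph{Step 3: the pigeonhole principle.} By Step 2, there are $M=O(\ell^B)$ and $(u,v)\in\mathcal P$ such that the $2^\ell$ positive words of length $\ell$ in $u(x,y),v(x,y)$ are distinct modulo $K_M$. Let $j$ be maximal with $|G/K_j|=p^{d(j-1)}<2^\ell$, so that $j\gg\ell$. Two of these words agree modulo $K_j$. Their quotient has depth in $[j,M)$ and length at most $2\ell N_dD(c)$.
\end{proof}

\subsection{Simple Lie Algebras}\label{sub:simple}

\begin{propn}\label{prop:simple}
Let $L$ be simple, let $\alpha$ be admissible for $L$, and let $\beta>\alpha-(\alpha-1)/B$, where $B=2d^2+2$. Then $D(N)=O(N^\beta)$.
\end{propn}

\begin{proof}
Choose $\gamma>\alpha$ with $\gamma-(\gamma-1)/B\le\beta$. Since $\beta>1$, we can fix an integer $k>6$ with
\[
10dk(6/k)^\beta\le\tfrac12.
\]
Implied constants may depend on $k$. Let $N$ be large, and put $m=\lfloor N/k\rfloor$ and $T=m/4$.

Apply Proposition \ref{prop:seed} with the largest $\ell$ such that $C\ell^B\le T$, so that $\ell\asymp N^{1/B}$. We get an element of length $O(\ell)$ and depth in $[\ell/C,T]$. Lemma \ref{lem:amplify} turns it into an element $g$ of depth $t$, with $N\ll t\le m/4$ and
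\[
|g|\ll\ell\,(N/\ell)^\gamma\ll N^{\gamma-(\gamma-1)/B}\le N^\beta.
\]

Let $[s,s+m/2]\subseteq[2m,N]$. Choose $j$ with $jt\in[s,s+m/4]$. Then $j=O(1)$, so $je\le m/4$ for large $N$. By Lemma \ref{lem:multiples} there is an element of length $O(N^\beta)$ whose depth $n$ lies in $[s,s+m/2]$. By Lemmas \ref{lem:conj} and \ref{lem:frame}, there is then an $(n,m)$-frame of size $d$ and length $O(N^\beta)$.

Proposition \ref{prop:SK} now gives a constant $C'$ such that for all large $N$,
\[
D(N)\le C'N^\beta+10dk\,D\big(6\lfloor N/k\rfloor\big).
\]
By the choice of $k$, induction gives $D(N)\le C''N^\beta$ for any sufficiently large $C''$.
\end{proof}

\subsection{Perfect Lie Algebras}\label{sub:perfect}

Now let $L$ be arbitrary and $G=G(\Lambda)$. For an ideal $I$ of $L$, put $\Lambda_I=\Lambda\cap I$ and $G_I=p\Lambda_I$. Then $G_I\vartriangleleft G$, the lattice $\Lambda/\Lambda_I$ is small in $L/I$, and $G/G_I=G(\Lambda/\Lambda_I)$, compatibly with the filtrations.

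\begin{lem}\label{lem:hensel}
Let $y_1,\ldots,y_r\in\Lambda_I$ satisfy $\sum_i(y_i,\Lambda)\supseteq p^e\Lambda_I$, and put $x_i=p^{e+1}y_i$. Then every element of $p^{3e+2}\Lambda_I$ is equal to $[x_1,u_1]\cdots[x_r,u_r]$ for some $u_i\in G$.
\end{lem}

\begin{proof}
For $U=(U_i)\in\Lambda^r$ put $\Phi(U)=\sum_i(y_i,U_i)$. Expanding in power series,
\[
\prod_i[x_i,p^{e+1}U_i]=p^{2e+2}\big(\Phi(U)+p^{e+1}E(U)\big),
\]
where $E$ is a convergent power series with coefficients in $\Z_p$. It takes values in $\Lambda_I$, because $G_I$ is normal.

Choose a linear map $\sigma:\Lambda_I\to\Lambda^r$ with $\Phi\sigma=p^e$. For $U=\sigma W$ the right-hand side is $p^{3e+2}(W+pE(\sigma W))$. By the contraction mapping principle, $W\mapsto W+pE(\sigma W)$ maps $\Lambda_I$ onto itself.
\end{proof}

Say that $L$ \emph{has exponent $\beta$} if $D(n)=O(n^\beta)$ for the group $G(\Lambda)$, for every small lattice $\Lambda\subseteq L$.

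\begin{propn}\label{prop:perfect}
Let $\beta\ge1$. If $L$ is perfect and its simple quotients have exponent $\beta$, then $L$ has exponent $\beta$.
\end{propn}

\begin{proof}
We use induction on the dimension, and may assume that $L$ is neither zero nor simple. Fix $n\ge2$ and $S$. Call an element of $G$ \emph{short} if it is congruent modulo $K_n$ to one of length $O(n^\beta)$. By induction, for each of the (at most two) non-zero ideals $J$ used below, every coset of $G_J$ contains a short element.

Let $I$ be a minimal non-zero ideal. Then $(L,I)$ is $0$ or $I$.

\emph{Case 1: $(L,I)=0$.} Apply Lemma \ref{lem:hensel} to the ideal $L$ and a basis of $\Lambda$. It gives a constant $c$ such that every element of $K_c$ is a product of $d$ commutators. Since $G_I$ is central, we may alter the entries of these commutators within their cosets of $G_I$, and so make them short. Hence $D(n)\le D(c)+O(n^\beta)$.

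\emph{Case 2: $(L,I)=I$.} It suffices to show that all elements of $G_I$ are short. Let $J$ be the centraliser of $I$ in $L$. The minimal ideal $I$ is either abelian, or semisimple and hence a proper direct summand of $L$. In both cases $J$ is a non-zero ideal. Fix $e$ with $(\Lambda_I,\Lambda)\supseteq p^e\Lambda_I$.

By Lemma \ref{lem:schreier}, $G_IK_n$ is generated by elements of length $O(n^\beta)$. This group maps onto the vector space $G_IK_2/K_2\cong\Lambda_I/p\Lambda_I$. So there is a basis $y_1,\ldots,y_r$ of $\Lambda_I$ such that the elements $py_i\in G_I$ are short. Their powers $x_i=p^{e+1}y_i$ are then short as well.

By Lemma \ref{lem:hensel}, each element of $p^{3e+2}\Lambda_I$ has the form $\prod_i[x_i,u_i]$. Since $G_J$ centralises $G_I$, we may alter the $u_i$ within their cosets of $G_J$, and so make them short. Thus all elements of $p^{3e+2}\Lambda_I$ are short.

Finally, $G_I/p^{3e+2}\Lambda_I$ is a $p$-group of bounded order. The $py_i$ generate it modulo $p$th powers, so they generate it. Each of its elements is therefore represented by a product of boundedly many $py_i$, and all of $G_I$ is short.
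\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:padic}]
The Lie algebra $L$ is perfect, and its simple quotients have dimension at most $d$. By Lemma \ref{lem:words} and Propositions \ref{prop:simple} and \ref{prop:perfect}, $L$ has exponent $\beta$.

Let $H=G(\Lambda)$ be an open normal subgroup of $G$, and let $\overline H$ be its image in $\overline G$. Let $k$ be least such that $h^{p^k}=1$ for all $h\in\overline H$, so that $p^k\le|\overline G|$. Every element of $K_{k+1}$ is a $p^k$th power in $H$, so $\overline H$ is a quotient of $H/K_{k+1}$. Hence $\diam(\overline H)=O((k+1)^\beta)$. The result follows from Lemma \ref{lem:schreier}, since $|\overline G:\overline H|\le|G:H|$.
\end{proof}

\section{The Nottingham Group}\label{sec:nott}

Write $fg=f\circ g$. Two elements of $\mathcal N_q$ agree modulo $K_n$ exactly when they agree as power series modulo $t^{n+1}$. Let $f=t+\phi\in K_i$ and $g=t+\psi\in K_j$, and put $k=\min(i,j)$. Taylor expansion gives
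\[
fg=t+\phi+\psi+O(t^{i+j+1}),\qquad fg-gf=\phi'\psi-\phi\psi'+O(t^{i+j+k+1}).
\]
Since $(gf)^{-1}\in K_k$, we have $[f,g]-t=(fg-gf)(1+O(t^k))$. Hence
\begin{equation}\label{eq:nott}
[f,g]=t+\phi'\psi-\phi\psi'+O(t^{i+j+k+1}).
\end{equation}
In particular $[K_i,K_j]\le K_{i+j}$. The next lemma is well known; see \cite{Ca}.

\begin{lem}\label{lem:nottpower}
Let $g$ have depth $a$, where $p\mid a$, and let $Q$ be a power of $p$. Then $g^Q$ has depth exactly $aQ$.
\end{lem}

\begin{proof}
Write $g=t+\lambda t^{a+1}+\cdots$, and let $\Delta$ be the linear operator $h\mapsto h\circ g-h$ on $\F_q[[t]]$. It sends $t^k+\cdots$ to $k\lambda t^{k+a}+\cdots$. Since $1+ja\equiv1$ modulo $p$, induction gives $\Delta^jt=\lambda^jt^{1+ja}+\cdots$. Finally $g^Q=(1+\Delta)^Qt=t+\Delta^Qt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nott}]
We check the hypothesis of Proposition \ref{prop:power} with $A=2$ and $c=4$. Given $a,m,Q$ and $S$, put $n=aQ$. Choose $g$ of depth $a$ and $y$ of depth $1$, both of length at most $D(2a)$. Put
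\[
x_1=g^Q=t+\phi_1,\qquad x_2=[x_1,y]=t+\phi_2.
\]
Both have length at most $4Q\,D(2a)$. By Lemma \ref{lem:nottpower}, $x_1$ has depth $n$. By \eqref{eq:nott}, $x_2$ has depth $n+1$, because $p\nmid n-1$.

Let $u_i=t+\psi_i\in K_{2m}$. As $2m\le n$, \eqref{eq:nott} gives
\[
[x_1,u_1][x_2,u_2]\equiv t+\sum_{i=1}^2(\phi_i'\psi_i-\phi_i\psi_i')\pmod{t^{n+4m+1}}.
\]
The sum on the right is $\F_q$-linear in $(\psi_1,\psi_2)$. Let $s\ge n+3m$. For each of the choices
\[
(\psi_1,\psi_2)=(t^{s-n+1},0)\qquad\text{and}\qquad(\psi_1,\psi_2)=(0,t^{s-n}),
\]
both $u_i$ lie in $K_{2m}$ and the sum is divisible by $t^{s+1}$. Its coefficient of $t^{s+1}$ is a non-zero scalar times $2n-s$ in the first case, and a non-zero scalar times $2n+2-s$ in the second. As $p$ is odd, these are not both zero. So the sum takes every value in $t^{n+3m+1}\F_q[[t]]$ modulo $t^{n+4m+1}$. Thus $x_1,x_2$ is an $(n,m)$-frame.
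\end{proof}

\section{Growth and Random Walks}\label{sec:walks}

\begin{proof}[Proof of Corollary \ref{cor:walks}]
In both cases $D(n)\le n^{1+o(1)}$ and $\log|G/K_n|\asymp n$ for $n\ge2$.

For (i), assume as we may that $\epsilon<1$, and take $n=\lceil l^{1-\epsilon/2}\rceil$. For large $l$ we have $D(n)\le l$. So the ball of radius $l$ maps onto $G/K_n$, which has more than $\exp(l^{1-\epsilon})$ elements.

For (ii), consider the eigenvalues of the walk on functions of mean zero. They are at most $1-1/(|S|D(n)^2)$ by \cite{DS}, and at least $-1+2/|S|$ because $1\in S$. After $l$ steps the total variation distance from the uniform distribution is therefore at most
\[
|G/K_n|^{1/2}\exp\Big(-\frac{l}{|S|D(n)^2}\Big).
\]
For $l\ge|S|n^{3+\epsilon}$ this is at most $\exp(O(n)-n^{1+\epsilon-o(1)})$, which is less than $e^{-n}$ for large $n$.
\end{proof}

\end{document}
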